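\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Emu}{\mathbf{E}_\mu}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cb}{\mathcal{B}}

\title{The Exact Range and Smoothness of the Density Map on Sobolev
Statistical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the mapping properties of the superposition operator that
recovers a density from its chart on Newton's Sobolev statistical manifolds.
For every weighted mixed-norm model space, every mixed-norm range space with
no more derivatives, and every $n\ge0$, we give explicit necessary and
sufficient conditions for the operator to be of class $C^n$. All endpoints
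are decided, and the conditions do not depend on the dimension of the sample
space. In particular, the operator acts on $W^{k,\Lambda}(\mu)$ if and only
if $\lambda_1\ge j\lambda_j$ for $2\le j\le k$, or $k=2$ and $\lambda_2=1$.
These are also exactly the model spaces for which the manifold is convex; on
all others, the only continuous functions that act are affine. The proofs
rest on an inequality for sums over the level sets of a function of one
variable, and need no log-Sobolev embedding. We also show that the known
order of smoothness of the embedding of the probability measures is optimal.
\end{abstract}

\section{Introduction} \label{se:intro}

{\em Information geometry} regards a family of probability measures as a
manifold, with the Fisher information as its metric \cite{amna}. When the
family is non-parametric, much depends on the choice of model space. Pistone
and Sempi \cite{pise} took the log of the density as a chart, with values in
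an exponential Orlicz space. Newton \cite{new12,new16} used instead the
``balanced'' chart $\log_dp=p-1+\log p$, whose inverse, $\psi$, grows
linearly; this permits Hilbert and Lebesgue model spaces. The study of
evolution equations for densities, such as those of Boltzmann, Fokker-Planck
and nonlinear filtering, calls for model spaces that also control
derivatives. Orlicz-Sobolev spaces are used for this purpose in
\cite{lopi,pist}.

In \cite{new18}, Newton combined the balanced chart with the spaces
$G=W^{k,\Lambda}(\mu)$, whose members have derivatives of order $j$ in
$L^{\lambda_j}(\mu)$, for a probability measure $\mu$ on $\R^d$. The
regularity of densities is then governed by the superposition (Nemytskii)
operator $a\mapsto\psi(a)$, for which he proved the following.
\begin{enumerate}
\item[(A)] It acts continuously on $G$ if $\lambda_j=\lambda_1/j$ for
  $1\le j\le k$, and if $\Lambda=(\lambda_0,1,1)$ (Proposition 2 and
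  Corollary 1 of \cite{new18}).
\item[(B)] If $k\ge2$ and all the exponents equal $\lambda>1$, it does not
  act on $G$. For $\lambda\ge k-1$, it is continuous into the space whose
  exponents all equal $(\lambda+1)/k$ (Propositions 3 and 4).
\item[(C)] As a map into $L^\nu(\mu)$, it is of class $C^n$ if
  $n\nu<\lambda_0$, and also if $n\nu=\lambda_0$ under an embedding
  hypothesis (Lemma 4).
\end{enumerate}
He later treated a two-parameter class of deformed exponentials on specially
adapted mixed-norm spaces, and studied the regularity gained by mapping into
larger, ``subordinate'' Sobolev spaces \cite{new22}.

For unweighted spaces there is an extensive theory, surveyed in
\cite{bour22,rusi}. Dahlberg \cite{dahl} showed that only linear functions
act on $W^{k,\lambda}(\R^d)$ if $1+1/\lambda<k<d/\lambda$. Non-trivial
operators reappear on $W^{k,\lambda}\cap W^{1,k\lambda}$ \cite{adfr}, and
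Bourdaud \cite{bour91} described the functions that act in the
non-degenerate cases. Differentiability was studied in \cite{lanz}, chiefly
for spaces that are Banach algebras. The weighted problem is different,
because the obstructions lie in the tails of $\mu$ and are present even when
$d=1$. To our knowledge, necessary and sufficient conditions have not
previously been found for it.

The aim of this paper is to supply them, for all the model spaces of
\cite{new18} and all orders of differentiability. Let $\xi_j$ be the
greatest convex minorant of the sequence $1/\lambda_j$. We show that, for
$j\ge2$, the derivatives of order $j$ of $\psi(a)$ are $C^n$ functions of
$a$ with values in $L^\nu(\mu)$ precisely when
\[
\frac1\nu\ \ge\ \max\left\{\xi_j+n\xi_0,\
   \frac{j\xi_1+n\xi_0}{1+\max\{2\xi_1-\xi_2,0\}}\right\}.
\]
For $j=1$ the threshold is the maximum of a linear-fractional function over
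a polygon, and for $j=0$ the conditions in (C) turn out to be necessary. The
continuity statements in (A) and (B) are special cases with $n=0$.

Section \ref{se:modspa} introduces the model spaces, and a device that
carries inequalities from unit cubes over to $\mu$. Section \ref{se:super}
states and proves the main result, Theorem \ref{th:main}. Section
\ref{se:special} classifies the spaces on which $\psi$ acts, relates them to
the convexity of the manifold, and specialises the theorem to fixed norm
spaces. Section \ref{se:prob} treats the embedding of the probability
measures, and section \ref{se:conclu} contains some closing remarks.

\section{The Model Spaces} \label{se:modspa}

Let $t>0$, and let $\theta_t:[0,\infty)\to[0,\infty)$ be continuous and
non-decreasing, with $\theta_t(z)=c_t+z^t$ for all $z\ge z_t$. Our reference
probability measure is
\[
\mu(dx)=r(x)\,dx,\qquad
r(x)=C\exp\Big(-\sum_{i=1}^d\theta_t(|x_i|)\Big).
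\]
This covers the measures of \cite{new18}, where $t\le2$ and $\theta_t$
satisfies further conditions. We write $\Emu$ for integration with respect
to $\mu$, $\partial_i$ for $\partial/\partial x_i$, and $K$ for a finite
positive constant that may change from line to line.

For $V=(\nu_0,\ldots,\nu_m)\in[1,\infty)^{m+1}$, let $W^{m,V}(\mu)$ be the
Banach space of functions having weak derivatives
$D^sa\in L^{\nu_{|s|}}(\mu)$ for all multi-indices with $|s|\le m$. The
model space is
\[
G:=W^{k,\Lambda}(\mu),\qquad k\ge1,\qquad
1\le\lambda_k\le\cdots\le\lambda_0<\infty.
\]
The space $C_0^\infty(\R^d)$ is dense in $G$ (Lemma 2 of \cite{new18}; the
proof, by truncation and mollification, needs $r$ only to be continuous and
positive). As in \cite{new18}, one endpoint will depend on the hypothesis
\begin{enumerate}
\item[(E1)] $t>1$ and $\lambda_1=\lambda_0$.
\end{enumerate}

Let $[0,k]\ni z\mapsto\xi_z$ be the largest convex function for which
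$\xi_i\le1/\lambda_i$, $i=0,\ldots,k$. It is non-decreasing, takes values in
$(0,1]$, and is affine between consecutive integers. It agrees with
$1/\lambda_i$ at $0$, at $k$ and at its corners, and $\xi_1=\xi_0$ if and
only if $\lambda_1=\lambda_0$. We shall work with the affine functions lying
below it:
\begin{align*}
T&:=\{(\alpha,\beta)\in\R\times[0,\infty):
      \alpha+i\beta\le1/\lambda_i\text{ for }0\le i\le k\},\\
T_+&:=\{(\alpha,\beta)\in T:\alpha\ge0\}.
\end{align*}
Thus $\xi_z=\max_T(\alpha+z\beta)$, and $T_+$ is a compact polygon. Let
\[
\rho:=\xi_1-\xi_0,\qquad \beta_*:=\min_{1\le i\le k}\xi_i/i,\qquad
\delta:=\max\{2\xi_1-\xi_2,0\},
\]
the last being defined if $k\ge2$. Convexity shows that $\rho<\beta_*$, that
$\delta\le\xi_0$, and that
\begin{equation}
(\xi_0,\rho),\quad(0,\beta_*),\quad(\delta,\xi_1-\delta)\ \in\ T_+.
\label{eq:points}
\end{equation}
(If $\delta>0$, the third point is the line through $(1,\xi_1)$ and
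$(2,\xi_2)$. If $\delta=0$ then $\xi_i\ge i\xi_1$ for all $i\ge1$.)

We use the Gagliardo-Nirenberg inequality on a cube $Q$ in the following
form \cite{nire,brmi}. If $i<j<l$ are non-negative integers,
$j=(1-\tau)i+\tau l$, $p_1,p_2\in[1,\infty)$ and
$1/p=(1-\tau)/p_1+\tau/p_2$, then
\begin{equation}
\|a\|_{W^{j,p}(Q)}\le K\|a\|_{W^{i,p_1}(Q)}^{1-\tau}
   \|a\|_{W^{l,p_2}(Q)}^{\tau}. \label{eq:GN}
\end{equation}

\begin{lem} \label{le:spaces}
\begin{enumerate}
\item[(i)] If $A,B:\R^d\to[0,\infty]$ are measurable, and
  $\int_QA\,dx\le\int_QB\,dx$ for every unit cube $Q$ with sides parallel to
  the axes, then $\Emu A\le K\Emu B$, where $K$ depends only on $\mu$.
\item[(ii)] Replacing each $\lambda_j$ by $1/\xi_j$ changes neither the
  space $G$ nor its topology.
\item[(iii)] If (E1) holds, $G$ is compactly embedded in
  $L^{\lambda_0}(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The density $r$ is bounded above and below by multiples of
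$\prod_i\exp(-\theta_t(\max\{|x_i|,1\}))$. The $i$'th factor here equals
$\int_1^\infty\indic_{\{|x_i|<R\}}\,\pi(dR)$, where $\pi$ is the Stieltjes
measure of $-\exp(-\theta_t)$. So $r$ is comparable to a mixture of
indicator functions of boxes with sides longer than $2$. Each such box is a
union of unit cubes, at most $2^d$ of which contain a given generic point.
The integral of $A$ over the box is therefore at most $2^d$ times that of
$B$, and part (i) follows.

If $\xi_j<1/\lambda_j$, then $\xi_j=(1-\tau)/\lambda_i+\tau/\lambda_l$ for
some $i<j<l$ with $j=(1-\tau)i+\tau l$. Let
$B=1+\sum_{|s|\le k}|D^sa|^{\lambda_{|s|}}$. Since the exponents are
ordered, $\|a\|_{W^{i,\lambda_i}(Q)}^{\lambda_i}\le K\int_QB\,dx$ on unit
cubes, and likewise for $l$. By (\ref{eq:GN}),
$\int_Q|D^sa|^{1/\xi_j}dx\le K\int_QB\,dx$ for $|s|=j$. Part (i) now shows
that $D^s$ is bounded from $G$ to $L^{1/\xi_j}(\mu)$, which proves part
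(ii).

Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$
on $[1,\infty)$. Under (E1), for $u\in C_0^\infty(\R^d)$ and $R>z_t$,
integration by parts and H\"older's inequality give
\[
tR^{t-1}\Emu\indic_{\{x_i>R+1\}}|u|^{\lambda_0}
 \le\Emu\,\partial_i\big(\zeta(x_i-R)|u|^{\lambda_0}\big)
 \le K\|u\|_G^{\lambda_0}.
\]
The same bound holds for $\{x_i<-R-1\}$, and both extend to $G$ by density.
Together with the Rellich-Kondrachov theorem on bounded cubes, they prove
part (iii).
\end{proof}

From now on, $G$ is normed with the exponents $1/\xi_j$, and we set
$H(a):=\sum_{|s|\le k}|D^sa|^{1/\xi_{|s|}}$.

\section{The Superposition Operators} \label{se:super}

We call $f\in C^\infty(\R;\R)$ {\em admissible} if it is not affine, if
$f^{(i)}\in L^1(\R)$ for every $i\ge2$, and if at least one of the limits
$f^{(1)}(\pm\infty)$ is non-zero. All derivatives of such a function are
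bounded, and it is not a polynomial.

\begin{example}
Let $\psi$ be the inverse of $\log_dy=y-1+\log y$. By Lemma 3 of
\cite{new18}, $\psi^{(1)}=\psi/(1+\psi)$ and
$|\psi^{(i)}|\le K\psi^{(1)}/(1+\psi)^i$ for $i\ge2$, and so $\psi$ is
admissible. So are $\log\psi(z)=z+1-\psi(z)$, the Kaniadakis exponential
$z+\sqrt{1+z^2}$, and $\log(1+\exp z)$.
\end{example}

Let $\Psi_f(a)(x):=f(a(x))$. For integers $n\ge0$ and $0\le j\le k$, we
define
\begin{align}
\gamma_{0,n}&:=\max\{n,1\}\,\xi_0,\nonumber\\
\gamma_{1,0}&:=\xi_1,\qquad
\gamma_{1,n}:=\max_{(\alpha,\beta)\in T_+}
   \frac{\alpha+\beta+n\xi_0}{1+\alpha}\quad(n\ge1),\label{eq:gamma}\\
\gamma_{j,n}&:=\max\left\{\xi_j+n\xi_0,\
   \frac{j\xi_1+n\xi_0}{1+\delta}\right\}\quad(j\ge2).\nonumber
\end{align}
The maximum over $T_+$ is attained at a vertex. Since
$\gamma_{1,n}\ge\beta_*+n\xi_0$ for $n\ge1$, and $\beta_*>\rho$,
\begin{equation}
\gamma_{j,n}>\xi_j+(n-1)\xi_0\qquad\text{for all }j,n\ge1.
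\label{eq:slack}
\end{equation}
In particular, $\gamma_{j,n}$ is non-decreasing in $n$ for every $j$.

\begin{theorem} \label{th:main}
Let $f$ be admissible, let $n\ge0$, and let $Y=W^{m,V}(\mu)$, where
$0\le m\le k$ and $V\in[1,\infty)^{m+1}$.
\begin{enumerate}
\item[(i)] $\Psi_f\in C^n(G;Y)$, in the sense of Fr\'echet, if and only if
  both of the following hold:
  \begin{enumerate}
  \item[(C1)] $1/\nu_j\ge\gamma_{j,n}$ for all $0\le j\le m$;
  \item[(C2)] $n\nu_0<\lambda_0$, or (E1) holds.
  \end{enumerate}
  The $n$'th derivative at $a$ is then
  $(u_1,\ldots,u_n)\mapsto f^{(n)}(a)u_1\cdots u_n$.
\item[(ii)] If (C1) fails, there are smooth $a,u\in G$ for which
  $f^{(n)}(a)u^n\notin Y$. In particular, if $\Psi_f$ maps $G$ into $Y$
  then it does so continuously.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{A Level-Set Inequality} \label{se:level}

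The difficult terms in the chain rule have the form
$g(a)|\partial_ia|^q|u|^p$, with $g$ integrable. For $q\ge2$ and $p=0$, such
terms are traditionally estimated by integration by parts
\cite{bour91,kape,new18}. We need $q<2$ and $p>0$ as well, and so work on
each level set of $a$ separately. The use of Rolle's theorem on overlapping
intervals is similar to that made by Ghisi and Gobbino \cite{ghgo} in their
study of roots of smooth functions, and the balancing of two terms by the
choice of an interval goes back to Nirenberg \cite{nire}.

\begin{lem} \label{le:level}
Suppose that
\begin{equation}
k\ge2,\quad q\ge\frac{k}{k-1},\quad p\ge0,\quad
(q-1)\xi_z+p\xi_0\le1,\quad\text{where }z:=\frac{q}{q-1}.
\label{eq:qp}
\end{equation}
Let $I$ be a closed interval of unit length, let $a,u\in C^\infty(I)$, and
let $F:I\to[1,\infty)$ be a continuous function with
$|a^{(i)}|,|u^{(i)}|\le F^{\xi_i}$ for $0\le i\le k$. For any $y\in\R$ and
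$R\ge0$,
\[
\sum_{\substack{x\in I:\ a(x)=y\\ |a'(x)|+|u(x)|>8R}}
   |a'(x)|^{q-1}|u(x)|^p
 \le K\int_IF\indic_{\{F\ge R\}}\,dx,
\]
where $K$ depends only on $k$, $p$ and $q$.
\end{lem}

\begin{proof}
It suffices to sum over a finite subset, $X$, of the points concerned. For
$x\in X$ and $0<h\le1$, let $J=I\cap[x-h,x+h]$, and let $W\ge1$ be the mean
of $F$ over $J$. The product $|J|W^\rho$ is continuous in $h$, tends to $0$
with $h$, and is at least $1$ when $h=1$. So there is a least $h=h_x>0$ at
which one of the following occurs:
\begin{enumerate}
\item[(a)] $J$ contains at least $k$ points of $X$;
\item[(b)] $|J|W^\rho=1$.
\end{enumerate}
We fix this value of $h$. In both cases $|J|W^\rho\le1$. The open interval
$(x-h_x,x+h_x)$ contains at most $k-1$ points of $X$. If it contains $x'$,
then $x$ is one of the $k-1$ points of $X$ nearest to $x'$ on the left, or
on the right. So almost every point belongs to at most $2k$ of the
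intervals $J$.

By Jensen's inequality, the mean of $F^e$ over $J$ is at most $W^e$ for
$0\le e\le1$. Hence
\begin{equation}
|u(x)|\le W^{\xi_0}+|J|W^{\xi_1}\le2W^{\xi_0},\qquad
|a'(x)|\le W^{\xi_1}+|J|W^{\xi_2}\le2W. \label{eq:ubound}
\end{equation}
These bounds imply that $R<W/2$, and so
\begin{equation}
|J|W\le2\int_JF\indic_{\{F\ge R\}}\,dx. \label{eq:tail}
\end{equation}
We claim that
\begin{equation}
|a'(x)|^{q-1}\le K|J|W^{(q-1)\xi_z}. \label{eq:claim}
\end{equation}
Given this, (\ref{eq:qp}) and (\ref{eq:ubound}) show that
$|a'(x)|^{q-1}|u(x)|^p\le K|J|W$, and the lemma follows on summing
(\ref{eq:tail}) over $X$.

Suppose first that $q\ge2$. Then $z\in(1,2]$, and
$e:=(q-1)\xi_z=(q-2)\xi_1+\xi_2\le1$. We have
\[
|a'(x)|^{q-1}\le\min_J|a'|^{q-1}+(q-1)\int_J|a'|^{q-2}|a''|
  \le\min_J|a'|^{q-1}+(q-1)|J|W^e.
\]
In case (a) the minimum is zero, by Rolle's theorem. In case (b) it is at
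most $W^{(q-1)\xi_1}=|J|W^{(q-1)\xi_1+\rho}\le|J|W^e$, since
$\rho\le\xi_2-\xi_1$.

Suppose next that $q<2$, so that $z\in(2,k]$. We show that
\begin{equation}
|a'(x)|\le K|J|^{i-1}W^{\xi_i}\qquad\text{for }i=2,\ldots,k.
\label{eq:integer}
\end{equation}
In case (a), each of $a',\ldots,a^{(k-1)}$ vanishes somewhere in $J$, and
repeated integration gives $\sup_J|a'|\le|J|^{i-2}\int_J|a^{(i)}|$. In case
(b), Taylor's formula and the equivalence of norms on the polynomials of
degree at most $i-2$ give
\[
\sup_J|a'|\le K\Big(|J|^{-1}\!\int_J|a'|+|J|^{i-2}\!\int_J|a^{(i)}|\Big)
  \le K\big(W^{\xi_1}+|J|^{i-1}W^{\xi_i}\big),
\]
and $W^{\xi_1}=|J|^{i-1}W^{\xi_1+(i-1)\rho}\le|J|^{i-1}W^{\xi_i}$ by
convexity. This proves (\ref{eq:integer}). A weighted geometric mean of two
consecutive instances yields $|a'(x)|\le K|J|^{z-1}W^{\xi_z}$, which is
(\ref{eq:claim}) because $(z-1)(q-1)=1$.
\end{proof}

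For $e>0$, we say that a family of functions $v$ is {\em $e$-bounded} if the
$|v|^{1/e}$ are bounded in $L^1(\mu)$, and {\em $e$-uniform} if they are
uniformly integrable. By H\"older's inequality, the product of an
$e_1$-bounded and an $e_2$-bounded family is $(e_1+e_2)$-bounded, and is
$(e_1+e_2)$-uniform if one of the factors is uniform with its own index. An
$e$-bounded family is $e'$-uniform for every $e'>e$.

Below, $a$ ranges over a compact set $\ck\subset G$, and $u$, $u_i$ range
over a bounded set $\cb\subset G$. Thus $D^sa$ is $\xi_{|s|}$-uniform, and
$D^su$ is $\xi_{|s|}$-bounded.

\begin{prop} \label{pr:ui}
Let $g:\R\to[0,\infty)$ be bounded, continuous and integrable. Let $q\ge1$
and $p\ge0$ be such that
\begin{equation}
q(\alpha+\beta)+p\xi_0\le1+\alpha\qquad
  \text{for all }(\alpha,\beta)\in T_+. \label{eq:allowed}
\end{equation}
Then the family $g(a)|\partial_ia|^q|u|^p$ is uniformly integrable.
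Condition (\ref{eq:allowed}) holds, in particular, if $k\ge2$, $q\ge2$ and
$q\xi_1+p\xi_0\le1+\delta$.
\end{prop}

\begin{proof}
We begin by assuming (\ref{eq:qp}) in place of (\ref{eq:allowed}). Let
$c\ge1$, let $a,u\in C_0^\infty(\R^d)$, and let $F=1+H(ca)+H(u)$. On a unit
segment $I$ parallel to the $i$'th axis, the area formula states that
\[
\int_Ig(a)|\partial_ia|\,v\,dx_i=\int_\R g(y)\sum_{x\in I:\,a(x)=y}v(x)\,dy
\]
for measurable $v\ge0$. We bound the sum by applying Lemma \ref{le:level} to
$ca$ and $u$, integrate over the other coordinates of a unit cube, and use
Lemma \ref{le:spaces}(i). This gives
\begin{equation}
\Emu\, g(a)|\partial_ia|^q|u|^p\indic_{\{|\partial_ia|+|u|>8R\}}
 \le Kc^{1-q}\,\Emu F\indic_{\{F\ge R\}}, \label{eq:weighted}
\end{equation}
where $K$ does not depend on $a$, $u$, $c$ or $R$. The inequality extends to
all $a,u\in G$. To see this, approximate them in $G$ by test functions whose
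derivatives also converge almost surely. Fatou's lemma applies on the left,
and on the right the approximations of $F$ converge in $L^1(\mu)$.

For fixed $c$, $\mu(F\ge R)\to0$ as $R\to\infty$, uniformly on
$\ck\times\cb$, and the family $H(ca)$ is uniformly integrable. So the
supremum over $\ck\times\cb$ of the left-hand side of (\ref{eq:weighted})
has upper limit, as $R\to\infty$, at most
$Kc^{1-q}\sup_\cb\Emu(1+H(u))$. Since $q>1$ and $c$ is arbitrary, this limit
is zero. The integrand is bounded where $|\partial_ia|+|u|\le8R$, and
uniform integrability follows.

Now assume (\ref{eq:allowed}). By (\ref{eq:points}), $q\beta_*+p\xi_0\le1$.
Choose $l\in\{1,\ldots,k\}$ with $\xi_l=l\beta_*$. If $l=1$, H\"older's
inequality completes the proof. Otherwise, let $q_0=l/(l-1)$.

If $q\ge q_0$ then $z=q/(q-1)\in(1,l]$. Let $\beta$ be the left derivative
of $\xi$ at $z$, and let $\alpha=\xi_z-z\beta$. Since
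$\beta\le\xi_l-\xi_{l-1}\le\beta_*$ and $\xi_z\ge z\beta_*$, we have
$(\alpha,\beta)\in T_+$. At this point (\ref{eq:allowed}) is the inequality
in (\ref{eq:qp}), because $(q-1)\xi_z=(q-1)\alpha+q\beta$.

If $q<q_0$, let $p_0=(1-q_0\beta_*)/\xi_0$. Since
$q_0\beta_*=(q_0-1)\xi_l\le1$, the pair $(q_0,p_0)$ satisfies (\ref{eq:qp}).
With $\tau=q/q_0$ we have $p\le\tau p_0+(1-\tau)\lambda_0$, and so
\[
g(a)|\partial_ia|^q|u|^p\le
 K\big(g(a)|\partial_ia|^{q_0}(1+|u|^{p_0})\big)^\tau
  \big(1+|u|^{\lambda_0}\big)^{1-\tau}.
\]
The first factor is $\tau$-uniform and the second is $(1-\tau)$-bounded,
which proves the result in this case too.

Finally, if $k,q\ge2$ and $(\alpha,\beta)\in T_+$, then
$q(\alpha+\beta)-\alpha$ is at most $q\xi_1$. It also equals
$(q-2)(\alpha+\beta)+(\alpha+2\beta)\le(q-2)\xi_1+\xi_2$. It is therefore at
most $q\xi_1-\delta$, which proves the last assertion.
\end{proof}

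\subsection{Sufficiency} \label{se:suff}

Assume (C1) and (C2). Fix a multi-index $s$ with $j:=|s|\le m$, and write
$\nu=\nu_j$ and $\gamma=1/\nu\in[\gamma_{j,n},1]$. For smooth functions,
$D^s(f^{(n)}(a)u_1\cdots u_n)$ is a linear combination of terms
\begin{equation}
A=f^{(n+l)}(a)\prod_{i=1}^lD^{\sigma_i}a\prod_{i=1}^nD^{\tau_i}u_i,
\qquad|\sigma_i|\ge1,\quad\sum_i\sigma_i+\sum_i\tau_i=s. \label{eq:term}
\end{equation}
We shall show that each $A$ is $\gamma$-uniform for $a\in\ck$ and
$u_i\in\cb$. Let $\tau=\sum_i|\tau_i|$. The function $\xi_z-\xi_0$ is convex
and vanishes at $0$, and so is superadditive. Hence, if $n\ge1$,
\begin{equation}
\prod_iD^{\tau_i}u_i\quad\text{is }
  \big(\xi_\tau+(n-1)\xi_0\big)\text{-bounded}. \label{eq:uprod}
\end{equation}

{\em Elementary terms.} If $n=0$ and $l\le1$, then $|A|\le K(1+|D^sa|)$, and
$\xi_j\le\gamma$. If $n\ge1$, $l=0$ and $j\ge1$, we use (\ref{eq:uprod}) and
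(\ref{eq:slack}). If $n\ge1$ and $j=0$, then either $n\xi_0<\gamma$, or (E1)
holds and the $u_i$ are $\xi_0$-uniform by Lemma \ref{le:spaces}(iii).

In the remaining terms $l\ge1$ and $n+l\ge2$, so that $g:=|f^{(n+l)}|^\nu$
is bounded, continuous and integrable. Let $v=\max_i|u_i|$, with $v=1$ if
$n=0$.

{\em The case $j=1$.} Here $n\ge1$ and
$|A|^\nu\le g(a)|D^sa|^\nu v^{n\nu}$. The pair $(q,p)=(\nu,n\nu)$ satisfies
(\ref{eq:allowed}) by the definition of $\gamma_{1,n}$, and Proposition
\ref{pr:ui} applies.

{\em The case $j\ge2$.} Let $\kappa=(\gamma-n\xi_0)/j$. Then
\begin{equation}
\xi_i\le i\kappa\qquad\text{for }2\le i\le j. \label{eq:kappa}
\end{equation}
By convexity we need only check $i=j$ and $i=2$. The first follows from
(C1). If $\delta=0$ then $\xi_2\ge2\xi_1$, and convexity gives
$\xi_2/2\le\xi_j/j\le\kappa$. If $\delta>0$ then, since $\gamma\le1$,
\[
j\xi_2/2+n\xi_0=j\xi_1+n\xi_0-j\delta/2\le\gamma(1+\delta)-\delta\le\gamma.
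\]

Suppose that $\tau=0$. We share the factor $v^n$ among the derivatives of
$a$, in proportion to their orders. If $|\sigma_i|\ge2$ then
$|D^{\sigma_i}a|v^{n|\sigma_i|/j}$ is $(|\sigma_i|\gamma/j)$-uniform, by
(\ref{eq:kappa}). If $|\sigma_i|=1$ then
$g(a)^{\gamma/j}|D^{\sigma_i}a|v^{n/j}$ is $(\gamma/j)$-uniform, by the last
part of Proposition \ref{pr:ui} with $(q,p)=(j\nu,n\nu)$. There are at most
$j$ factors of the second kind, and $|f^{(n+l)}|=g^\gamma$ is bounded. So
$|A|$ is dominated by a multiple of the product of all these factors, which
is $\gamma$-uniform.

Suppose that $\tau\ge1$. Let $\omega=\xi_1/(1+\delta)\le\gamma/j$, and let
$\eta=\max\{\omega,\kappa\}$. If $|\sigma_i|=1$ then
$g(a)^\omega|D^{\sigma_i}a|$ is $\omega$-uniform, by Proposition \ref{pr:ui}
with $(q,p)=(1/\omega,0)$. If $|\sigma_i|\ge2$ then $D^{\sigma_i}a$ is
$|\sigma_i|\kappa$-uniform. The total power of $g$ used is again at most
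$\gamma$. By (\ref{eq:uprod}), $A$ is $E(\tau)$-uniform, where
\[
E(\tau):=(j-\tau)\eta+\xi_\tau+(n-1)\xi_0.
\]
Now $E$ is convex and $E(j)\le\gamma$, and so it suffices to show that
$E(1)\le\gamma$. If $\eta=\kappa$, this follows from
$\xi_1\le\xi_0+\xi_j/j\le\xi_0+\kappa$. If $\eta=\omega$, we use
$\delta\le\xi_0$ and $\xi_1+(n-1)\xi_0\le\gamma\le1$ to obtain
\begin{align*}
(1+\delta)E(1)&=j\xi_1+(n-1)\xi_0+\delta\big(\xi_1+(n-1)\xi_0\big)\\
 &\le j\xi_1+n\xi_0\le(1+\delta)\gamma.
\end{align*}
Every term (\ref{eq:term}) is thus $\gamma$-uniform.

{\em Conclusion.} Approximate $a,u_1,\ldots,u_n\in G$ by test functions.
Each term (\ref{eq:term}) converges in probability, and therefore in
$L^\nu(\mu)$, by Vitali's theorem. So the formula for $D^s$ holds in the
weak sense, and
\[
L_n(a)(u_1,\ldots,u_n):=f^{(n)}(a)u_1\cdots u_n
\]
defines a bounded $n$-linear map from $G^n$ to $Y$ (a member of $Y$ if
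$n=0$). Let $a_h\to a$ in $G$, and let $u_{i,h}$ be arbitrary members of the
unit ball. Consider the difference between the values of $A$ at
$(a_h,u_{i,h})$ and at $(a,u_{i,h})$. It is the product of a sequence that
tends to zero in probability and one that is bounded in probability. It is
also $\gamma$-uniform, and so tends to zero in $L^\nu(\mu)$. This shows that
$L_n$ is continuous in the operator norm.

Conditions (C1) and (C2) remain true if $n$ is reduced, and so
$L_0,\ldots,L_n$ are all continuous. For $i<n$,
\[
L_i(a+b)-L_i(a)=\int_0^1L_{i+1}(a+yb)(\,\cdot\,,b)\,dy,
\]
since this holds pointwise on $\R^d$ and the integrand is continuous in
norm. Hence $L_i$ has Fr\'echet derivative $L_{i+1}$, and
$\Psi_f=L_0\in C^n(G;Y)$.

\subsection{Necessity} \label{se:nec}

Our test functions are oscillating versions of those of Dahlberg
\cite{dahl}, placed in the tail of $\mu$ as in Proposition 3 of
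\cite{new18}. Let $\chi\in C_0^\infty((-1,1)^d;[0,1])$ equal $1$ on
$[-1/2,1/2]^d$. Let $\varphi$ be a smooth function of period $1$, with
$\varphi(z)=z$ for $|z|\le1/4$. For $h\in\N$, let $x^h=(2h,0,\ldots,0)$, let
$Q_h$ be the unit cube centred at $x^h$, and let $\chi_h=\chi(\cdot-x^h)$
and $w_h=\exp((2h)^t)$. The $\chi_h$ have disjoint supports, on which
$r=w_h^{-1+o(1)}$ as $h\to\infty$.

We call $(\alpha,\beta)$ {\em interior} if $\beta>0$ and
$\alpha+i\beta<\xi_i$ for $0\le i\le k$. For such a point, for $c\in\R$ and
for $0<\eta<\xi_0$, let
\begin{equation}
a=c+\sum_hw_h^\alpha\,\varphi(w_h^\beta x_1)\chi_h,\qquad
u=\sum_hw_h^\eta\chi_h. \label{eq:test}
\end{equation}
The derivatives of order $i$ of the $h$'th term of $a$ are bounded by
$Kw_h^{\alpha+i\beta}$, and $\sum_hw_h^{-\epsilon}<\infty$ for every
$\epsilon>0$. So $a$ and $u$ are smooth members of $G$.

\begin{lem} \label{le:test}
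Let $f$ be smooth, let $\nu\ge1$, let $b=f^{(n)}(a)u^n$ with $a,u$ as in
(\ref{eq:test}), and suppose that $\partial_1^jb\in L^\nu(\mu)$.
\begin{enumerate}
\item[(i)] If $\alpha>0$ and $f$ is not a polynomial, then
  $\nu(j(\alpha+\beta)+n\eta)\le1+\alpha$. When $n=0$, this remains true for
  continuous $f\in W^{j,1}_{\rm loc}(\R)$.
\item[(ii)] If $\alpha<0$, $j\ge1$ and $f^{(n+1)}(c)\neq0$, then
  $\nu(\alpha+j\beta+n\eta)\le1$.
\item[(iii)] If $\alpha>0$, $n=0$, $j\le1$ and $f$ is admissible, then
  $\nu(\alpha+j\beta)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $h$ large, and write $w=w_h$. A lower bound
$\int_{Q_h}|\partial_1^jb|^\nu dx\ge w^e/K$ forces $e\le1$. The cube $Q_h$
contains at least $w^\beta/2$ disjoint slabs $\{|w^\beta x_1-i|<1/4\}$ with
$i$ an integer, on which $a=c+w^\alpha(w^\beta x_1-i)$ and $u=w^\eta$. A
change of variable gives
\[
\int_{Q_h}|\partial_1^jb|^\nu dx\ge
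 \frac12w^{\nu(j(\alpha+\beta)+n\eta)-\alpha}
 \int_{|z|<w^\alpha/4}|f^{(n+j)}(c+z)|^\nu dz,
\]
which proves part (i).

If $\alpha<0$, the chain rule shows that, uniformly on $Q_h$,
\[
\partial_1^jb=w^{\alpha+j\beta+n\eta}
  \big(f^{(n+1)}(c)\varphi^{(j)}(w^\beta x_1)+o(1)\big).
\]
Since $\varphi^{(j)}$ is periodic and not identically zero, part (ii)
follows.

In part (iii), $|f^{(1)}(z)|\ge1/K$ and $|f(z)|\ge|z|/K$ on some half-line.
For the corresponding choice of sign,
$|\partial_1^jb|\ge w^{\alpha+j\beta}/K$ on the parts of the slabs where
$1/8<\pm(w^\beta x_1-i)<1/4$. These have total volume at least $1/16$.
\end{proof}

Suppose that $f$ is admissible, and that $f^{(n)}(a)u^n\in Y$ for all smooth
$a,u\in G$. Fix $j\le m$, and let $\gamma=1/\nu_j\le1$. Every point of $T_+$
is a limit of interior points with $\alpha>0$, and every other point of $T$
is a limit of interior points with $\alpha<0$. Letting $\eta\uparrow\xi_0$
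in Lemma \ref{le:test}, we obtain
\begin{align}
j(\alpha+\beta)+n\xi_0&\le\gamma(1+\alpha)&&\text{on }T_+,
  \label{eq:nec1}\\
\alpha+j\beta+n\xi_0&\le\gamma&&\text{on }T\setminus T_+,\text{ if }j\ge1,
  \label{eq:nec2}\\
\alpha+j\beta&\le\gamma&&\text{on }T_+,\text{ if }n=0\text{ and }j\le1.
  \label{eq:nec3}
\end{align}
If $j\le1$ and $n=0$, (\ref{eq:nec3}) at the point $(\xi_0,\rho)$ gives
$\gamma\ge\gamma_{j,0}$. If $j\le1$ and $n\ge1$, (\ref{eq:nec1}) gives
$\gamma\ge\gamma_{j,n}$. If $j\ge2$, (\ref{eq:nec1}) at the point
$(\delta,\xi_1-\delta)$ gives $j\xi_1+n\xi_0\le\gamma(1+\delta)$. It also
shows that, on $T_+$,
\[
\alpha+j\beta+n\xi_0\le\gamma(1+\alpha)-(j-1)\alpha\le\gamma.
\]
Combining this with (\ref{eq:nec2}), and maximising over $T$, we find that
$\xi_j+n\xi_0\le\gamma$. So (C1) holds, and part (ii) of the theorem is
proved.

If $\Psi_f\in C^n(G;Y)$, then its derivatives are the pointwise ones, since
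a sequence converging in $Y$ has an almost surely convergent subsequence. So
(C1) is necessary.

To treat (C2), let $\ell_h=\min\{1,h^{1-t}\}$, let
$b_h(x)=\chi((x-x^h)/\ell_h)$, and let $\epsilon_h=\mu(b_h>0)$. The density
$r$ varies by at most a fixed factor on the support of $b_h$, and
$\epsilon_h$ decreases faster than any power of $h$. Furthermore
$\|D^sb_h\|_{L^{1/\xi_i}(\mu)}\le K\ell_h^{-i}\epsilon_h^{\xi_i}$ for
$|s|=i$. If (E1) fails, then $\ell_h=1$ or $\xi_1>\xi_0$. Consequently,
\begin{equation}
\begin{gathered}
b_h\to0\text{ in }G,\qquad\mu(b_h=1)\ge\epsilon_h/K,\\
\sup_h\|\epsilon_h^{-e}b_h\|_G<\infty\quad
\text{if }e<\xi_0,\text{ or if }e=\xi_0\text{ and (E1) fails}.
\end{gathered} \label{eq:bumps}
\end{equation}
Suppose that (C1) holds and (C2) does not, so that $n\nu_0=\lambda_0$ and
(E1) fails. Choose $c,c'$ with $f^{(n)}(c+c')\neq f^{(n)}(c)$, and let
$u_h=\epsilon_h^{-\xi_0}b_h$. Then $c+c'b_h\to c$ and $(u_h)$ is bounded in
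$G$, but
\[
\big\|\big(f^{(n)}(c+c'b_h)-f^{(n)}(c)\big)u_h^n\big\|_{L^{\nu_0}(\mu)}
  \ge\epsilon_h^{1/\nu_0-n\xi_0}/K=1/K.
\]
So $\Psi_f$ cannot have a continuous $n$'th derivative. This completes the
proof of Theorem \ref{th:main}. \qed

\section{Special Model Spaces} \label{se:special}

\subsection{The Spaces on which $\psi$ Acts} \label{se:acts}

Following \cite{new18}, let $M$ be the manifold of finite measures whose
densities $p>0$, with respect to $\mu$, satisfy $\log_dp\in G$. Let $M_0$ be
the subset of probability measures. We identify measures with their
densities, so that $M=\psi(G)$.

\begin{theorem} \label{th:acts}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_1\ge j\lambda_j$ for all $2\le j\le k$, or $k=2$ and
  $\lambda_2=1$.
\item[(ii)] $\Psi_f:G\to G$ is continuous for every admissible $f$.
\item[(iii)] $\psi(G)\subset G$; equivalently,
  $M=\{p>0:\ p,\log p\in G\}$.
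\item[(iv)] $f(G)\subset G$ for some continuous $f:\R\to\R$ that is not
  affine.
\item[(v)] $M$ is closed under multiplication by positive constants.
\item[(vi)] $M$ is convex.
\item[(vii)] $M_0$ is convex.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (i) is equivalent to
\begin{equation}
j\xi_1\le(1+\delta)\xi_j\qquad\text{for all }2\le j\le k. \label{eq:star}
\end{equation}
We may assume that $k\ge2$. If the first alternative in (i) holds, then
$(0,1/\lambda_1)\in T$, so that $\xi_2\ge2/\lambda_1\ge2\xi_1$ and
$\delta=0$. Conversely, if $\delta=0$ then $\xi_j\ge j\xi_1$, and so
(\ref{eq:star}) holds. In this case $\xi_2-\xi_1\ge\xi_1>\rho$, so $\xi$ has
a corner at $1$ and $\xi_1=1/\lambda_1$; the first alternative in (i)
follows. If $\delta>0$, then (\ref{eq:star}) for $j=2$ reads
$\xi_2+\delta\le(1+\delta)\xi_2$, which means that $\xi_2=1$. Then
$2\xi_1=1+\delta$, and (\ref{eq:star}) for $j=3$ would require
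$\xi_3\ge3/2$. So, when $\delta>0$, (\ref{eq:star}) holds exactly when $k=2$
and $\lambda_2=1$.

Theorem \ref{th:main} now shows that (i) implies (ii). Clearly (ii) implies
(iii), whose two forms agree because $\log_dp=p-1+\log p$, and (iii) implies
(iv).

If (i) fails then, for some $j$, there is an interior point close to
$(\delta,\xi_1-\delta)$ with $\alpha>0$ and
$j(\alpha+\beta)>(1+\alpha)\xi_j$. By Lemma \ref{le:test}(i), the function
$a$ of (\ref{eq:test}) then has the following property, whatever the value
of $c$:
\begin{equation}
f(a)\notin G\quad\text{for every continuous, non-polynomial }
f\in W^{k,1}_{\rm loc}(\R). \label{eq:bad}
\end{equation}
Any $f$ as in (iv) belongs to $W^{k,1}_{\rm loc}(\R)$, because the
coordinate function $x_1$ belongs to $G$. It is not a polynomial, since
otherwise $f(u)\notin L^{\lambda_0}(\mu)$ for the function $u$ of
(\ref{eq:test}) with $\eta>\xi_0/2$. So (iv) implies (i).

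Assume (ii), and hence (iii). Then (v) is immediate. If $p,q\in M$ then
$p+q\in G$, and
\[
\log(p+q)=\log p+f(\log q-\log p)\in G,\qquad
\text{where }f(z)=\log(1+\exp z).
\]
So $M$ is closed under addition, which gives (vi), and then (vii). Next,
(v) implies (iii), because $\log_d(2p)=\log_dp+p+\log2$. Finally, suppose
that (i) fails, and choose $c$ in (\ref{eq:bad}) so that $\Emu\psi(a)=1$.
The function $\log_d((1+\psi)/2)$ is smooth, non-constant and bounded near
$-\infty$, and so is not a polynomial. By (\ref{eq:bad}), the midpoint of
the members $1$ and $\psi(a)$ of $M_0$ lies outside $M$. So (vii) implies
(i).
\end{proof}

In particular, for $k\ge2$, the Hilbert-Sobolev manifolds of \cite{new18}
are closed neither under mixing nor under scaling. No other continuous,
non-affine function of the chart takes all its values in their model space.
Even when (i) holds, $\Psi_\psi:G\to G$ is never of class $C^1$, because
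$\gamma_{1,1}>\xi_1$.

\begin{example}
\begin{enumerate}
\item[(i)] If $\lambda_j=\lambda_1/j$ for $1\le j\le k$, then
  $\gamma_{j,n}=j/\lambda_1+n/\lambda_0$ for all $j\ge1$.
\item[(ii)] If $\Lambda=(6,4,3)$, then $\delta=1/6$, and the best exponent
  for the second derivatives of $\psi(a)$ is $7/3$. Each of (A) and (B),
  applied to a larger model space, gives only $2$.
\end{enumerate}
\end{example}

\subsection{Fixed Norm Spaces} \label{se:fixed}

\begin{corol} \label{co:fixed}
Let $G=W^{k,(\lambda,\ldots,\lambda)}(\mu)$, and let $f$ and $Y$ be as in
Theorem \ref{th:main}. In the following, only the conditions on
$\nu_0,\ldots,\nu_m$ apply.
\begin{enumerate}
\item[(i)] $\Psi_f$ maps $G$ (continuously) into $Y$ if and only if
  $\nu_0,\nu_1\le\lambda$ and $\nu_j\le(\lambda+1)/j$ for $j\ge2$.
\item[(ii)] For $n\ge1$, $\Psi_f\in C^n(G;Y)$ if and only if
  \[
  \nu_0\le\frac{\lambda}{n},\qquad
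  \nu_1\le\min\left\{\frac{\lambda+1}{n+1},\frac{k\lambda}{kn+1}\right\},
  \qquad\nu_j\le\frac{\lambda+1}{j+n}\quad(j\ge2),
  \]
  where the first inequality must be strict if $t\le1$.
\end{enumerate}
\end{corol}

\begin{proof}
Here $\xi_z=\delta=1/\lambda$, and $T_+$ is the triangle with vertices
$(0,0)$, $(1/\lambda,0)$ and $(0,1/(k\lambda))$. It remains to note that
$(n+1)/\lambda\le(j+n)/(\lambda+1)$ whenever $j\ge2$ and $j+n\le\lambda+1$.
\end{proof}

Thus the exponent $(\lambda+1)/k$ in (B) is optimal for the highest
derivatives, and can be raised for all the others. For $2\le m\le k$, the
density is a $C^n$ map into the Hilbert space $H^m(\mu)$ if and only if
$\lambda\ge2(m+n)-1$.

\section{The Manifolds of Probability Measures} \label{se:prob}

Let $N=\lfloor\lambda_0\rfloor$ if (E1) holds, let
$N=\lceil\lambda_0\rceil-1$ otherwise, and suppose that $N\ge1$. Define
$Z:G\to\R$ by $\Emu\psi(a+Z(a))=1$. In the charts of \cite{new18}, the
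inclusion of $M_0$ in $M$ is the map $a\mapsto a+Z(a)$, restricted to
functions of mean zero. Since $Z(a+c)=Z(a)-c$ for constant $c$, the
inclusion is exactly as smooth as $Z$. Proposition 5 of \cite{new18} shows
that $Z$ is of class $C^N$. (For our wider class of measures, this follows
from Theorem \ref{th:main} and the implicit function theorem.)

\begin{prop} \label{pr:Z}
$Z$ is not of class $C^{N+1}$.
\end{prop}

\begin{proof}
Let $n=N+1$ and $u_h=\epsilon_h^{-1/n}b_h$. By (\ref{eq:bumps}), $(u_h)$ is
bounded in $G$. Moreover $\Emu u_h^n\le1$, and $\Emu u_h^i\to0$ for
$1\le i<n$. For fixed $c$, the function $z_h(y):=Z(cb_h+yu_h)$ is smooth,
because $u_h$ is a bounded function, and $z_h(0)\to Z(0)=0$. We
differentiate the identity $\Emu\psi(cb_h+yu_h+z_h(y))=1$ repeatedly at
$y=0$. The derivatives of $\psi$ are bounded and $\psi^{(1)}(0)=1/2$, and so
induction gives $z_h^{(i)}(0)\to0$ for $i<n$, and
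\[
z_h^{(n)}(0)=-2\,\Emu\psi^{(n)}(cb_h)u_h^n+o(1).
\]
If $Z$ were of class $C^n$, its $n$'th derivatives at $cb_h$ and at $0$
would approach each other in norm. This would imply that
\[
\Emu\big(\psi^{(n)}(cb_h)-\psi^{(n)}(0)\big)u_h^n\to0.
\]
However, $\psi^{(n)}$ is analytic and not constant, and so is strictly
monotone on $[0,c]$ for some $c>0$. For this $c$ the integrand has constant
sign, and the integral has modulus at least
$|\psi^{(n)}(c)-\psi^{(n)}(0)|\,\mu(b_h=1)/\epsilon_h\ge1/K$.
\end{proof}

\section{Concluding Remarks} \label{se:conclu}

Theorem \ref{th:main} gives the range and the order of smoothness of the
density, and of its log, on every manifold of \cite{new18}. It applies
equally to the density in the Kaniadakis chart discussed there. The
thresholds have a simple origin: a point $(\alpha,\beta)\in T$ represents a
wave of amplitude $w^\alpha$ and frequency $w^\beta$ in a region of measure
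about $1/w$. If $\alpha>0$, such a wave lies in the region where $f$ is
appreciably nonlinear on only a fraction $w^{-\alpha}$ of its length, and
this produces the denominators in (\ref{eq:gamma}). Section \ref{se:suff}
shows that no function behaves worse than these waves.

The reference measure has very little influence. Apart from (C2), the
sufficiency proof uses only that $r$ is a product of positive, continuous,
even factors that decrease away from the origin. Lemma \ref{le:spaces}(i)
thus takes the place of the log-Sobolev embedding in the proof of (B).

We have considered only integer orders of differentiation, and we have not
described {\em all} the functions $f$ that act on the spaces of Theorem
\ref{th:acts}(i). Such a description would be a weighted counterpart of
Bourdaud's theorem \cite{bour91}.

\end{document}
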